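\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator*{\ext}{ext}
\DeclareMathOperator{\spn}{span}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\allowdisplaybreaks
\title{The Exact Order of Galerkin Hamiltonian Variational Integrators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the Galerkin Hamiltonian and Lagrangian variational integrators built from an arbitrary function space and quadrature formula. For positive weights the order is given by a closed formula. For polynomial curves of degree $s$ and a quadrature of order $u\ge s$ it equals $\min\{u,2s,2(u-s+1)\}$, which corrects the value $\min\{u,2s\}$ stated in the literature. For weights of both signs we characterize when the formula fails, bound the excess sharply by the number of sign changes, and obtain the order from a finite recursion. The same accuracy is achieved for forced systems, and by momentum-preserving integrators on manifolds.
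\end{abstract}

\maketitle

\section{Introduction}
\subsection{Galerkin Variational Integrators}
A Galerkin variational integrator is specified by a finite-dimensional space of curves, on which the action is made stationary, and a quadrature formula, which replaces the action integral \cite{HLW,MW}. The resulting method is symplectic. This paper is about its accuracy.

Leok and Zhang \cite{LZ} carried out the construction in phase space, with Type II generating functions, so that it applies to degenerate Hamiltonians. Their main theorem \cite[Theorem 3]{LZ} concerns an arbitrary $s$-dimensional space of velocities together with an interpolatory quadrature on $s$ nodes. It identifies the integrator with a symplectic partitioned Runge--Kutta (SPRK) method. They noted that the order is at least one when the space contains the constants, and left the general questions of solvability and accuracy open.

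Later work has given lower bounds for the order, mostly for polynomial curves of degree $s$. Hall and Leok \cite{HL1} obtained order $s$ under a hypothesis on the quadrature error. For Gauss and Lobatto rules of order $u$, Ober-Bl\"obaum and Saake \cite{OS} observed the order $\min\{u,2s\}$ numerically, and Ober-Bl\"obaum \cite{Ob} proved superconvergence for particular families. Ober-Bl\"obaum and Vermeeren \cite{OV} stated the order $\min\{u,2s\}$ for a general quadrature, provided that critical curves minimize the action. On the Hamiltonian side, variational error analysis is developed in \cite{SL}, and the Gauss--Legendre case is treated in \cite{GLS}. The following example shows that the accuracy of the space and of the quadrature cannot be assessed separately.

\begin{example}\label{ex:intro}
Take $H=(p^2+q^2)/2$, curves of degree $s=4$, and Simpson's $3/8$ rule, which has positive weights and order $u=4$. With the boundary data $q_0=1$, $p_1=0$, the integrator gives
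\[
p_0=h+\tfrac{13}{36}h^3+O(h^5),\qquad\text{whereas the exact value is}\qquad \tan h=h+\tfrac13h^3+O(h^5).
\]
The computation is in Section \ref{sec:examples}. The method has order two. With the same rule and the \emph{smaller} space of cubic curves, the order is four.
\end{example}

\subsection{Main Results}
We allow any $s$-dimensional space and any quadrature, with any number of nodes. We first isolate an admissibility condition, without which a method with positive weights is either not uniquely solvable or not consistent. Every admissible method has a Runge--Kutta form, possibly with constraints, and every SPRK method with nonzero weights arises in this way (Theorem \ref{thm:rk}).

The main result is Theorem \ref{thm:main}. For positive weights, the order is \emph{exactly}
\[
\min\{u,\,2m-\varepsilon\}.
\]
Here $u$ is the order of the quadrature, $m$ is the first degree at which discrete integration or its adjoint fails to reproduce a monomial, and $\varepsilon\in\{0,1\}$ records one scalar identity. For polynomial spaces this becomes $\min\{u,2s,2(u-s+1)\}$ (Corollary \ref{cor:poly}). Thus the statement of \cite{OV} holds for $u\ge 2s-2$, with no minimization hypothesis, and fails for every positive rule with $r\ge s$ nodes and $u\le 2s-3$.

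Positivity cannot simply be dropped. Theorem \ref{thm:main} gives a necessary and sufficient condition for the formula to fail, and shows that the order is then at most $2m+S$, where $S$ counts the sign changes of the weights. Every value between $2m$ and $2m+S$ occurs (Theorem \ref{thm:sharp}). In all cases the order is computed by a linear recursion of at most $2s$ steps (Theorem \ref{thm:words}). The lower bounds extend to forced systems, a case left open in \cite{OV}, and to momentum-preserving integrators on manifolds.

Several tools come from Runge--Kutta theory. For SPRK methods, sufficient conditions for a given order in terms of Butcher's simplifying assumptions are due to Sun \cite{Su1,Su2}, and in the absence of constraints our lower bound is essentially his. The use of a sum of squares to force such assumptions when the weights are positive goes back at least to Hairer \cite{Ha}. Moving the root of a tree is standard for symplectic methods \cite{HLW,Mu}, and the organization of order conditions into linear spaces is in the spirit of Albrecht \cite{Al,JV}. These works do not cover the constrained methods that arise when there are more nodes than basis functions.

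\subsection{Outline of the Paper}
Section \ref{sec:galerkin} defines the integrators and derives their Runge--Kutta form. Section \ref{sec:conditions} gives necessary and sufficient order conditions. In Section \ref{sec:order} we solve these conditions, specialize to polynomial spaces, and prove sharpness. Section \ref{sec:manifold} treats manifolds and momentum maps.

\section{Galerkin Hamiltonian Variational Integrators}\label{sec:galerkin}
\subsection{Galerkin Discrete Hamiltonian}
Until Section \ref{sec:manifold}, $H$ is a smooth function on an open subset of $T^*\R^n$. A \emph{scheme} consists of a space $\cV\subset C[0,1]$ with basis $\psi_1,\dots,\psi_s$, distinct nodes $c_1,\dots,c_r\in[0,1]$, and nonzero weights $b_1,\dots,b_r$. We equip $X=\R^r$ with the componentwise product, with unit $1$, and with the possibly indefinite form
\[
\ip yz=\sum_{i=1}^r b_iy_iz_i .
\]
For a function $\varphi$, let $\varphi(c)\in X$ be its vector of nodal values, and put
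\[
V=\{\psi(c):\psi\in\cV\},\qquad (J\varphi)(\tau)=\int_0^\tau\varphi,\qquad (J^\dagger\varphi)(\tau)=\int_\tau^1\varphi .
\]
Operators on $X$ act on $X^n$ coordinate by coordinate, and functions on phase space are evaluated node by node.

The velocity at time $\tau h$ is approximated by $v(\tau)$, with $v\in\cV^n$. The nodal momenta $P$ range over $W^n$, where either $W=X$ or $W=V$; this choice is part of the scheme. The discrete Hamiltonian is $H_d^+(q_0,p_1)=\ext_{v,P}K$, where
\begin{equation}\label{eq:K}
K=p_1\cdot\Big(q_0+h\int_0^1v\Big)-h\ip{P}{v(c)}+h\big\langle 1,H\big(q_0+h(Jv)(c),P\big)\big\rangle ,
\end{equation}
and the integrator is given by $p_0=D_1H_d^+$, $q_1=D_2H_d^+$.

If $r=s$ and $V=X$, the two choices of $W$ coincide and we obtain the construction of \cite{LZ}. If $W=X$ and $H$ is hyperregular with Lagrangian $L$, eliminating $P$ turns \eqref{eq:K} into $p_1\cdot q_1-h\sum_ib_iL(Q_i,v(c_i))$, with $Q=q_0+h(Jv)(c)$. So this choice is the Galerkin Lagrangian integrator. The choice $W=V$ will accommodate degenerate Hamiltonians when $r>s$.

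\begin{definition}
A scheme is \emph{admissible} if the Gram matrix $G=[\ip{\psi_j(c)}{\psi_k(c)}]$ is invertible, $1\in V$, and the quadrature is exact on $\cV$.
\end{definition}

Suppose that $G$ is invertible. Then evaluation identifies $\cV$ with $V$, and $X=V\oplus V^\perp$. Let $\Pi$ be the corresponding projection onto $V$. Set $N=I-\Pi$ if $W=X$, and $N=0$ if $W=V$. Define $A:X\to X$ by
\[
A\,\psi(c)=(J\psi)(c)\quad(\psi\in\cV),\qquad A|_{V^\perp}=0 .
\]
Its matrix is $a_{ij}=b_j\sum_{k,l}(J\psi_k)(c_i)(G^{-1})_{kl}\psi_l(c_j)$. Its adjoint $A^\dagger$ has entries $b_ja_{ji}/b_i$ and takes values in $V$. Let $e\in V$ be defined by $\ip e{\psi(c)}=\int_0^1\psi$ for $\psi\in\cV$. The scheme is admissible precisely when $e=1$. Varying $v$ and $P$ in \eqref{eq:K} gives
\begin{equation}\label{eq:stat}
\Pi P=p_1e+hA^\dagger H_q(Q,P),\qquad v(c)=\Pi H_p(Q,P),\qquad NH_p(Q,P)=0,
\end{equation}
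and then $q_1=q_0+h\ip e{v(c)}$ and $p_0=p_1+h\ip1{H_q(Q,P)}$.

\begin{proposition}\label{prop:adm}
Let $h\ne0$. For the free particle $H=p^2/2$, the function $K$ has exactly one stationary point if and only if $G$ is invertible. In that case the nodal momenta equal $p_1$, for all $p_1$, if and only if the scheme is admissible. If the weights are positive, $G$ is invertible, and the scheme is not admissible, then the integrator is not consistent.
\end{proposition}
\begin{proof}
If $G$ is singular, there is a nonzero $\psi\in\cV$ with $\psi(c)\perp V$, and adding $(\psi,\psi(c))$ to a stationary point $(v,P)$ gives another one. If $G$ is invertible, \eqref{eq:stat} has the unique solution $v(c)=P=p_1e$. For the last claim take $H=p^2/2+p+q$. Then
\[
p_0=p_1+h\ip11,\qquad q_1=q_0+h\big(\ip ee\,p_1+\ip e1\big)+O(h^2).
\]
Consistency requires $\ip11=\ip ee=\ip e1=1$. Hence $\ip{e-1}{e-1}=0$, and $e=1$ by positivity.
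\end{proof}

From now on all schemes are admissible. We call $H$ \emph{allowed} if $N=0$ or if the matrix $H_{pp}$ is invertible.

\subsection{Runge--Kutta Form}
\begin{theorem}\label{thm:rk}
With $F=H_p$ and $\hat F=H_q$, the integrator is
\begin{subequations}\label{eq:rk}
\begin{gather}
Q=q_0+hAF(Q,P),\qquad (I-N)P=p_1+hA^\dagger\hat F(Q,P),\qquad NF(Q,P)=0,\label{eq:stage}\\
q_1=q_0+h\ip1{F(Q,P)},\qquad p_0=p_1+h\ip1{\hat F(Q,P)}.\label{eq:out}
\end{gather}
\end{subequations}
For allowed $H$ and small $h$, the equations \eqref{eq:stage} have a unique solution near $(q_0,p_1)$, and it is smooth in $(q_0,p_1,h)$.

If $N=0$, then \eqref{eq:rk} is the $r$-stage SPRK method with coefficients $b_i$, $a_{ij}$ and $\tilde a_{ij}=b_j-b_ja_{ji}/b_i$. Conversely, every such method with nonzero weights comes from an admissible scheme with $r=s$. If $\sum_ib_i=1$ and the row sums of $[a_{ij}]$ are distinct points of $(0,1)$, the scheme can be chosen with these nodes and with $1\in\cV$.
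\end{theorem}
\begin{proof}
Put $e=1$ in \eqref{eq:stat}, and use $A\Pi=A$ and $\ip1{\Pi y}=\ip1y$. This gives \eqref{eq:rk}. When $W=V$, the second equation in \eqref{eq:stage} automatically places $P$ in $V^n$. For $N=0$, eliminating $p_1$ by \eqref{eq:out} gives the SPRK form.

Since $N1=0$ and $NA^\dagger=0$, the last two equations in \eqref{eq:stage} are equivalent to their sum. At $h=0$ the constant stages $(q_0,p_1)$ solve the system, and its linearization is
\[
(\delta Q,\delta P)\mapsto\big(\delta Q,\ (I-N)\delta P+N(F_q\,\delta Q+F_p\,\delta P)\big).
\]
This map is invertible if $N=0$ or $F_p$ is invertible, so the implicit function theorem applies.

For the converse, choose distinct nodes in $(0,1)$. By Hermite interpolation there are unique polynomials $\Psi_j$ of degree at most $2r+1$ with
\[
\Psi_j(0)=0,\qquad\Psi_j(1)=b_j,\qquad\Psi_j(c_i)=a_{ij},\qquad\Psi_j'(c_i)=\delta_{ij}.
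\]
The basis $\psi_j=\Psi_j'$ gives an admissible scheme with the required coefficients. If $c_i=\sum_ja_{ij}$ and $\sum_jb_j=1$, uniqueness gives $\sum_j\Psi_j=\tau$, so $1\in\cV$.
\end{proof}

The converse is a Galerkin counterpart of the variational interpretation of SPRK methods due to Suris \cite{Sur}.

The map $(q_0,p_1)\mapsto(q_0,p_0)$ is the identity at $h=0$. Hence \eqref{eq:rk} defines a smooth one-step map $(q_0,p_0)\mapsto(q_1,p_1)$ for small $h$.

\begin{definition}
The \emph{order} of a scheme, denoted by $\ord$, is the largest $k$ for which the one-step map differs from the exact flow by $O(h^{k+1})$, for all allowed Hamiltonians in all dimensions.
\end{definition}

By the implicit function theorem, the Taylor expansions in $h$ of the one-step map and of the map $(q_0,p_1)\mapsto(p_0,q_1)$ determine each other, up to any given order. We may therefore compare $(p_0,q_1)$ with their exact values at fixed $(q_0,p_1)$. The exact solution, as a function of $\tau=t/h$, satisfies \eqref{eq:rk} with $A$, $A^\dagger$, $N$, $\ip1\cdot$ replaced by $J$, $J^\dagger$, $0$, $\int_0^1$.

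\section{Order Conditions}\label{sec:conditions}
\subsection{Words}
We treat the discrete and exact solutions together in the commutative algebra $X\times C[0,1]$, on which we define
\[
A(y,\varphi)=(Ay,J\varphi),\quad A^\dagger(y,\varphi)=(A^\dagger y,J^\dagger\varphi),\quad N(y,\varphi)=(Ny,0),\quad\Delta(y,\varphi)=\ip1y-\int_0^1\varphi .
\]
For $T\in\{A,A^\dagger,N\}$, with $N^\dagger=N$, we have
\begin{equation}\label{eq:adj}
\Delta(f\cdot Tg)=\Delta(T^\dagger f\cdot g).
\end{equation}

A \emph{word} is an expression built from $1$ by taking products and applying $A$, $A^\dagger$ and $N$. We assign degree one to $A$ and $A^\dagger$ and degree zero to $N$, and degrees add. Equivalently, a word is a rooted tree with edges labelled $A$, $A^\dagger$ or $N$. The value at a vertex is the product of the \emph{branches} $Tg$ below it, where $T$ labels the edge to a child and $g$ is the value at that child.

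Let $\cE_k$ be the span of the values of the words of degree at most $k$. A product of subspaces will mean the span of the products. Since $N1=0$ and $N^2=N$, we have $\cE_0=\R1$ and
\begin{equation}\label{eq:rec}
\cE_k=\cE_k'+N\cE_k',\qquad\cE_k'=\cE_{k-1}+A\cE_{k-1}+A^\dagger\cE_{k-1}+\sum_{0<i<k}\cE_i\,\cE_{k-i}.
\end{equation}
The second component of an element of $\cE_k$ is a polynomial of degree at most $k$, so $\dim\cE_k\le r+k+1$.

\begin{lemma}\label{lem:expand}
Let $F,\hat F$ be any smooth functions, with $F_p$ invertible if $N\neq0$. Let $(Q,P)$ solve \eqref{eq:stage}, and let $z(t)$ solve $\dot q=F$, $\dot p=-\hat F$, $q(0)=q_0$, $p(h)=p_1$. If $\Delta$ vanishes on $\cE_{k-1}$, then for every smooth function $\Theta$,
\[
h\ip1{\Theta(Q,P)}-\int_0^h\Theta(z(t))\,dt=O(h^{k+1}).
\]
\end{lemma}
\begin{proof}
Pair the stages with $\tau\mapsto z(\tau h)$, and let $\sum_jh^j(\mathbf Q_j,\mathbf P_j)$ be the Taylor series of the pair. It satisfies \eqref{eq:stage} in $X\times C[0,1]$. We claim that the coordinates of $\mathbf Q_j$ and $\mathbf P_j$ lie in $\cE_j$. This is clear for $j=0$.

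Assume the claim for all indices below $j$. By Taylor's formula, the coefficient of $h^{j-1}$ in $F$ and $\hat F$ lies in $\cE_{j-1}$. So $\mathbf Q_j$ and $(I-N)\mathbf P_j$ lie in $\cE_j$. The coefficient of $h^j$ in $F$ is $F_q\mathbf Q_j+F_p\mathbf P_j+\mathbf R_j$, where the derivatives are taken at $(q_0,p_1)$ and $\mathbf R_j$ lies in $\sum_{0<i<j}\cE_i\cE_{j-i}$. If $N\ne0$, the constraint gives $N\mathbf P_j=-F_p^{-1}N(F_q\mathbf Q_j+\mathbf R_j)$, which lies in $\cE_j$. This proves the claim.

It follows that the coefficient $\Theta_j$ of $h^j$ in $\Theta$ lies in $\cE_j$. The difference to be estimated has Taylor series $\sum_jh^{j+1}\Delta(\Theta_j)$, and the terms with $j<k$ vanish.
\end{proof}

\subsection{A Finite Criterion for the Order}
\begin{lemma}\label{lem:osc}
Let $w_j=A^\dagger AA^\dagger\cdots1$ be the alternating word of degree $j$ that starts with $A^\dagger$, and let $w_0=1$. If the local error for $H=(p^2+q^2)/2$ is $O(h^{k+2})$, then $\Delta(w_iw_j)=0$ for $i+j\le k$. In particular, the order for this Hamiltonian is at most $2s$.
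\end{lemma}
\begin{proof}
The stages satisfy $Q=q_0+hAP$ and $P=p_1+hA^\dagger Q$. Expanding in $h$, we see that the coefficients of $h^{l+1}$ in the errors of $p_0$ and $q_1$ are the values of $\Delta$ on the two alternating words of degree $l$, each multiplied by $q_0$ or $p_1$. By \eqref{eq:adj}, $\Delta(w_iw_j)$ is such a value, with $l=i+j$.

Suppose that the order exceeds $2s$. Then the two components of $w_0,\dots,w_s$ have the same Gram matrix. The second components are polynomials of exact degrees $0,\dots,s$, so this matrix is invertible. But the first components lie in the $s$-dimensional space $V$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:words}
For every admissible scheme, $\ord=\min\{k:\Delta\text{ does not vanish on }\cE_k\}\le2s$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:expand}, with $\Theta=H_p$ and $\Theta=H_q$, shows that $\ord$ is at least this minimum. Lemma \ref{lem:osc} gives $\ord\le2s$. It remains to show that $\ord\le k$ whenever $\Delta(w)\neq0$ for some word $w$ of degree $k$.

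Introduce a degree of freedom $(q_\alpha,p_\alpha)$ and a parameter $\lambda_\alpha$ for each vertex $\alpha$ of the tree $w$. For the root put $\eta'_\alpha=q_\alpha$. For any other vertex, let $T_\alpha$ label the edge above it, and put
\[
(\eta_\alpha,\eta_\alpha')=\begin{cases}(q_\alpha,p_\alpha),&T_\alpha=A,\\(p_\alpha,q_\alpha),&T_\alpha=A^\dagger,\\(-p_\alpha,p_\alpha),&T_\alpha=N.\end{cases}
\]
Consider the boundary data $q_0=p_1=0$ and the Hamiltonian
\[
H=\tfrac12|p|^2+\sum_\alpha\lambda_\alpha\,\eta'_\alpha Y_\alpha,\qquad Y_\alpha=\prod_{\beta\text{ a child of }\alpha}\eta_\beta .
\]
For small $\lambda$ it is allowed near the origin, and the stages are smooth in $(h,\lambda)$.

Suppose that the parameter of the parent of $\alpha$ is zero. Then $(q_\alpha,p_\alpha)$ enters $H$ only through $\frac12p_\alpha^2+\lambda_\alpha\eta'_\alpha Y_\alpha$. If $\eta'_\alpha=q_\alpha$, then \eqref{eq:stage} gives $P_\alpha=h\lambda_\alpha A^\dagger Y_\alpha$. If $\eta_\alpha'=p_\alpha$, it gives $P_\alpha=-\lambda_\alpha NY_\alpha$ and, since $AN=0$, $Q_\alpha=h\lambda_\alpha AY_\alpha$. In all three cases the stage values satisfy
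\begin{equation}\label{eq:eta}
\eta_\alpha=\lambda_\alpha h^{\deg T_\alpha}\,T_\alpha Y_\alpha .
\end{equation}

The root coordinate of $p_0$ is $h\lambda_{\rm root}\ip1{Y_{\rm root}}$. Differentiate it with respect to $\lambda_{\rm root}$ at zero, substitute \eqref{eq:eta} for the children of the root, differentiate with respect to their parameters at zero, and continue down the tree. The same computation applies to the exact solution. So the mixed derivative of the error with respect to all the $\lambda_\alpha$, at $\lambda=0$, is $h^{k+1}\Delta(w)$. Therefore the coefficient of $h^{k+1}$ in the error cannot vanish for all small $\lambda$.
\end{proof}

The test Hamiltonians have positive definite $H_{pp}$ near the origin, so restricting to such Hamiltonians does not change the order. By \eqref{eq:rec}, the order can be found with a number of arithmetic operations that is polynomial in $r$.

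\begin{corollary}\label{cor:force}
Consider a Lagrangian with invertible $L_{\dot q\dot q}$ and a smooth external force $F_{\rm ext}$. Discretize the Lagrange--d'Alembert principle with an admissible scheme with $W=X$, using the same quadrature for the action and the virtual work. The resulting method has local error $O(h^{\ord+1})$.
\end{corollary}
\begin{proof}
The virtual work is $h\ip{F_{\rm ext}}{\delta q_0+hA\,\delta v(c)}$. Adding it to the variation of the discrete action gives \eqref{eq:rk} with $F=H_p$ and $\hat F=H_q-F_{\rm ext}$. The solvability argument in Theorem \ref{thm:rk} is unchanged, and Lemma \ref{lem:expand} applies.
\end{proof}

\subsection{Reduction to a Single Edge}
The next lemma shows that only words of about half the degree need to be evaluated.

\begin{lemma}\label{lem:edge}
Let $M\geq1$ and $1\le k\le2M$. Let $\cF_0\subset\cF_1\subset\cdots$ be subspaces with $\cF_i\cF_j\subset\cF_{i+j}$, and with $\cE_j\subset\cF_j$ for $j<M$. Suppose that $\Delta$ vanishes on $\cF_{k-1}$, and that
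\begin{equation}\label{eq:edge}
\Delta(f\cdot Tg)=0\quad\text{for }T\in\{A,A^\dagger,N\},\ f\in\cF_i,\ g\in\cF_j,\ i<M,\ i+j+\deg T<k .
\end{equation}
Then $\ord\ge k$.
\end{lemma}
\begin{proof}
Let $w$ be a word of degree less than $k$. Call a branch \emph{heavy} if its degree is at least $M$. If there is no heavy branch, then $w$ is a product of words of degree less than $M$, so $w\in\cF_{k-1}$.

Otherwise choose a heavy branch $Tg$ that contains no other heavy branch. Then $g\in\cF_j$, where $j$ is its degree, for the same reason. Applying \eqref{eq:adj} along the path from the root to this branch gives $\Delta(w)=\Delta(f\cdot Tg)$, where $f$ is a word of degree $i=\deg w-j-\deg T\le k-1-M<M$. In both cases $\Delta(w)=0$, and Theorem \ref{thm:words} applies.
\end{proof}

\section{The Exact Order}\label{sec:order}
\subsection{The Order Formula}
Let $x=A1\in X$. If $\cV$ contains the constants, then $x=c$. For $k\ge1$ define the \emph{defects}
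\[
d_k=Ax^{k-1}-\frac{x^k}k,\qquad d_k^\dagger=A^\dagger x^{k-1}-\frac{1-x^k}k .
\]
They are the residuals of Butcher's simplifying assumptions $C$ and $D$. Put
\begin{gather*}
u=\min\Big\{k\ge0:\ip1{x^k}\ne\frac1{k+1}\Big\},\qquad m=\min\{k\ge1:(d_k,d_k^\dagger)\neq(0,0)\},\\
\varepsilon=\begin{cases}0,&\ip{x^{m-1}}{Ax^{m-1}}=1/(2m^2),\\1,&\text{otherwise},\end{cases}\qquad\quad D=\spn\{d_m,\,d_m^\dagger,\,Nd_m,\,Nd_m^\dagger\}.
\end{gather*}
Both minima are finite. Indeed, for $\omega(\tau)=\prod_i(\tau-x_i)^2$ we have $\omega(x)=0$ and $\int_0^1\omega>0$. So the quadrature is not exact for $\omega$, and $(A+A^\dagger)\omega(x)$ differs from $\int_0^1\omega$.

Finally, let $S$ be the least degree of a polynomial $\varphi$ with $b_i\varphi(x_i)>0$ for all $i$, and let $S=\infty$ if there is none. If the $x_i$ are distinct, $S$ is the number of sign changes of the weights, listed by increasing $x_i$.

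\begin{theorem}\label{thm:main}
Call an admissible scheme \emph{exceptional} if $u>2m$ and $D$ is orthogonal both to itself and to $1,x,\dots,x^m$.
\begin{enumerate}
\item If the scheme is not exceptional, and in particular if its weights are positive, then
\[
\ord=\min\{u,\,2m-\varepsilon\}.
\]
\item If the scheme is exceptional, then $2m<\ord\le\min\{u,\,2s,\,2m+S\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\bx=A1=(x,\tau)$ in $X\times C[0,1]$, and let $\cP_j=\spn\{1,\bx,\dots,\bx^j\}\subset\cE_j$. Then
\[
A\bx^{k-1}=\frac{\bx^k}k+(d_k,0),\qquad A^\dagger\bx^{k-1}=\frac{1-\bx^k}k+(d^\dagger_k,0).
\]
Since $N1=0$ and $NA^\dagger=0$, we also have $Nx^k=kNd_k^\dagger$. Induction in \eqref{eq:rec} now gives
\begin{equation}\label{eq:Em}
\cE_j=\cP_j\ \text{ and }\ N\cP_j=0\quad(j<m),\qquad\cE_m=\cP_m+D\times\{0\}.
\end{equation}

\emph{Lower bound.} We apply Lemma \ref{lem:edge} with $\cF_j=\cP_j$, $M=m$ and $k=\min\{u,2m-\varepsilon\}$, which we may assume to be positive. Since $k\le u$, $\Delta$ vanishes on $\cP_{k-1}$. For $T=N$, condition \eqref{eq:edge} follows from \eqref{eq:adj} and $Nf=0$. For the other labels it suffices, by \eqref{eq:adj}, to show that $\Delta(\bx^i\cdot A\bx^j)=0$ when $i+j\le k-2$. If $j\le m-2$, then $A\bx^j\in\cP_{j+1}$. If $i\le m-2$, then $A^\dagger\bx^i\in\cP_{i+1}$. In either case we are evaluating $\Delta$ on $\cP_{k-1}$. The only other possibility is $i=j=m-1$ and $k=2m$. Then $\varepsilon=0$, which is the required identity. Hence $\ord\ge\min\{u,2m-\varepsilon\}$.

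\emph{Upper bounds.} We use Theorem \ref{thm:words}. The word $\bx^u$ gives $\ord\le u$. If $\varepsilon=1$, the word $\bx^{m-1}\cdot A\bx^{m-1}$ gives $\ord\le2m-1$. Next, take $0\ne d\in D$. If $S$ is finite, take $\varphi$ as in its definition. Then $(d,0)^2\varphi(\bx)\in\cE_{2m+S}$, and its image under $\Delta$ is $\sum_ib_i\varphi(x_i)d_i^2>0$, where $d_i$ here denotes the $i$th entry of $d$. Hence $\ord\le2m+S$.

\emph{The exceptional case.} It remains to prove that $\ord>2m$ if and only if the scheme is exceptional. By \eqref{eq:Em}, the scheme is exceptional exactly when $\Delta$ vanishes on $\cE_m\cE_m$. This is necessary for $\ord>2m$, because $\cE_m\cE_m\subset\cE_{2m}$.

For sufficiency, let $\cF_j$ be spanned by the products of words that each have degree at most $m$ and together have degree at most $j$. Then $\cF_j=\cE_j$ for $j\le m$. A product spanning $\cF_{2m}$ either has a factor of degree $m$, or lies in $\cP_{2m}=\cP_m\cP_m$. In both cases it lies in $\cE_m\cE_m$, so $\Delta$ vanishes on $\cF_{2m}$. We apply Lemma \ref{lem:edge} with $M=m+1$ and $k=2m+1$. If $T=N$, then $Nf\in\cF_i$. Otherwise $i<m$ or $j<m$, so that $T^\dagger f\in\cF_{i+1}$ or $Tg\in\cF_{j+1}$. By \eqref{eq:adj}, condition \eqref{eq:edge} always reduces to the vanishing of $\Delta$ on $\cF_{2m}$. Hence $\ord\ge2m+1$.

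Finally, $D\ne0$, so $D$ cannot be orthogonal to itself if the weights are positive.
\end{proof}

For positive weights, the order is thus the same for $W=X$ and $W=V$. Together with Proposition \ref{prop:adm}, the theorem accounts for every scheme with positive weights.

The adjoint defects couple the function space to the quadrature. Let $1\in\cV$, and let $E(\varphi)=\ip1{\varphi(c)}-\int_0^1\varphi$ be the quadrature error. For $\psi\in\cV$,
\begin{equation}\label{eq:ibp}
\ip{d_k^\dagger}{\psi(c)}=\ip{c^{k-1}}{(J\psi)(c)}+\frac1k\ip{c^k}{\psi(c)}-\frac1k\int_0^1\psi=\frac1kE\big((\tau^kJ\psi)'\big).
\end{equation}
So $d_k^\dagger=0$ if and only if $c^k\in V$ and the quadrature respects integration by parts between $\tau^k$ and every trial curve $J\psi$. Enlarging $\cV$ makes the second requirement harder to meet.

\subsection{Polynomial Spaces}
\begin{corollary}\label{cor:poly}
Let $\cV$ be the space of polynomials of degree less than $s$, so that the curves have degree at most $s$. Let the quadrature have order $u\ge s$ and moments $\mu_j=\ip1{c^j}$, and let $G$ be invertible. Then
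\begin{equation}\label{eq:poly}
\ord=\min\{u,\,2s,\,2(u-s+1)\},
\end{equation}
unless $u\le2s-3$ and $\det[\mu_{i+j}]_{i,j=0}^{s-2}=0$, in which case the order is larger. Outside that case, the value \eqref{eq:poly} is attained by a Hamiltonian $p^2/2+U(q)$ with one degree of freedom. In particular, \eqref{eq:poly} holds for every rule with positive weights, $r\ge s$ nodes and order $u\geq s$.
\end{corollary}
\begin{proof}
The scheme is admissible, $x=c$, and $d_k=0$ for $k\le s$. For $k<s$ we have $d_k^\dagger\in V$. By \eqref{eq:ibp},
\begin{equation}\label{eq:mom}
\ip{d_k^\dagger}{c^{j-1}}=\frac{j+k}{jk}\,E(\tau^{j+k-1}),\qquad1\le j\le s .
\end{equation}

If $u\ge2s$, it follows that $m\ge s$, and that $\varepsilon=0$ if $m=s$. So $\ord\geq2s$ by Theorem \ref{thm:main}, and equality holds by Theorem \ref{thm:words}.

If $u<2s$, then \eqref{eq:mom} gives $m=u-s+1\le s$. Since $d_m=0$, we have $\varepsilon=0$ whenever $u\ge2m$. Hence $\min\{u,2m-\varepsilon\}$ equals the right side of \eqref{eq:poly}.

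The scheme can be exceptional only if $u>2m$, that is, $u\le2s-3$. In that range $m\le s-2$, and $D$ is spanned by $d=d_m^\dagger\in V$. By \eqref{eq:mom}, the orthogonal complement of $d$ in $V$ is the hyperplane spanned by $1,c,\dots,c^{s-2}$, which contains $c^m$. So the scheme is exceptional if and only if $\ip dd=0$. This happens if and only if the form is degenerate on the hyperplane, which is the determinant condition. For positive weights and $r\ge s$, both this determinant and $\det G$ are positive.

It remains to exhibit the Hamiltonians. For $U=\lambda q^{u+1}$, $q_0=0$ and $p_1=1$, the derivative of the error in $p_0$ at $\lambda=0$ is $(u+1)h^{u+1}E(\tau^u)\neq0$. So the order is at most $u$ for some $\lambda$. For the harmonic oscillator the order is at most $2s$, by Lemma \ref{lem:osc}. If $u\le2s-3$, then \eqref{eq:Em} gives $w_m=\chi(\bx)+\gamma\,(d,0)$, with $\deg\chi=m$ and $\gamma\neq0$. Hence $\Delta(w_m^2)=\gamma^2\ip dd$. If this is nonzero, Lemma \ref{lem:osc} bounds the order for the oscillator by $2m$.
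\end{proof}

\subsection{Examples}\label{sec:examples}
\begin{example}
In Example \ref{ex:intro}, $c=(0,\frac13,\frac23,1)$ and $b=\frac18(1,3,3,1)$. The vector $A^\dagger1$ is determined by $\ip{A^\dagger1}{c^{j-1}}=\mu_j/j$ for $j=1,\dots,4$. These four numbers are $\frac12,\frac16,\frac1{12},\frac{11}{216}$, and the solution is
\[
A^\dagger1=\big(\tfrac56,\tfrac56,\tfrac16,\tfrac16\big).
\]
For $q_0=1$ and $p_1=0$, the stages satisfy $Q=1+h^2AA^\dagger Q$. Therefore
\[
p_0=h+h^3\ip{A^\dagger1}{A^\dagger1}+O(h^5)=h+\tfrac{13}{36}h^3+O(h^5).
\]

For small $h$, the continuous and discrete actions in this example are strictly convex for fixed endpoints. So the hypotheses of the superconvergence theorem in \cite[Section 4]{OV} hold, and that theorem predicts order four. Its proof applies the quadrature estimate $O(h^{u+1})$ along the discrete minimizer, which requires bounds on higher derivatives that are uniform in $h$. Here the nodal velocities are $hA^\dagger1+O(h^3)$, and the cubic through them has a third time derivative of size $h^{-2}$. The Gauss and Lobatto methods studied in \cite{Ob,OS} have $u\ge2s-2$ and are not affected.
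\end{example}

\begin{example}
Take the polynomial space with an interpolatory rule on $r=s$ nodes. The Gauss, Radau and Lobatto nodes give the familiar orders $2s$, $2s-1$ and $2s-2$. The Clenshaw--Curtis rule has positive weights, with $u=s$ for even $s$ and $u=s+1$ for odd $s\geq3$. The integrator then has order $2$ for every even $s$, and order $4$ for every odd $s\ge3$, however large $s$ is. For the equal-weight Chebyshev rules with $s=1,2,3$, formula \eqref{eq:poly} gives $2,4,4$, as found in \cite{LZ}.
\end{example}

\begin{example}
If $u<s$, the polynomial scheme is not admissible. For cubic curves and the composite trapezoidal rule on the nodes $0,\frac12,1$, we find $e=(\frac23,\frac43,\frac23)$. The free particle then moves according to $q_1=q_0+\frac{10}9hp_0$.
\end{example}

\subsection{Weights of Both Signs}
We now show that the bound $2m+S$ is sharp, and that $u$, $m$, $\varepsilon$ and $S$ give no further restriction of this kind.

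\begin{theorem}\label{thm:sharp}
Let $m\ge1$, $S\ge0$ and $2m\le k\le2m+S$. There is an admissible scheme with $r=s$, $1\in\cV$, $u>2k$, and the given values of $m$ and $S$, whose order is exactly $k$.
\end{theorem}
\begin{proof}
Put $\sigma=k-2m$, $\kappa=\lfloor k/2\rfloor+1$ and $M=\lceil k/2\rceil$. Then $m<\kappa\le k$, $M\le\kappa$ and $M+\kappa=k+1$.

\emph{Step 1: the quadrature.} Start with the $2k+1$ Gauss nodes in $(0,1)$. To their right, in disjoint subintervals of $(0,1)$ ordered from left to right, choose groups $\Gamma_0,\dots,\Gamma_S$ of $k+1$ further nodes each. On each group let $\theta_i=\prod_{l\ne i}(c_i-c_l)^{-1}$, the product being taken within the group. These are the coefficients of a divided difference, so $\sum_{\Gamma_j}\theta_i\varphi(c_i)=0$ for $\deg\varphi<k$.

Let $\Lambda_j(\varphi)=\sum_{\Gamma_j}|\theta_i|\varphi(c_i)$. Choose $(\gamma_0,\dots,\gamma_\sigma)\ne0$ so that $\Lambda=\sum_{j\le\sigma}\gamma_j\Lambda_j$ annihilates the polynomials of degree less than $\sigma$. If the $\gamma_j$ change sign $l$ times, there is a polynomial of degree $l$, with roots between the groups, on which $\Lambda$ is positive. Hence $l=\sigma$. So the $\gamma_j$ are nonzero and alternate in sign, and $\Lambda$ does not annihilate all polynomials of degree $\sigma$. Normalize so that $\gamma_0>0$, and put $\gamma_j=(-1)^j$ for $j>\sigma$.

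Give the nodes of $\Gamma_j$ the weights $b_i=t\gamma_j|\theta_i|$, where $t>0$. Determine the weights at the Gauss nodes by requiring the whole rule to be exact up to degree $2k$. For small $t$ these weights are positive, and the rule has exactly $S$ sign changes. Define $d\in X$ to have the entries $\operatorname{sign}\theta_i$ on $\Gamma_0,\dots,\Gamma_\sigma$, and zero elsewhere. Then
\begin{equation}\label{eq:d}
d^3=d,\qquad\ip d{\varphi(c)}=0\quad(\deg\varphi<k),\qquad\ip{d^2}{\varphi(c)}=t\Lambda(\varphi).
\end{equation}

\emph{Step 2: the matrix.} Let $\ell_\nu$ be the orthonormal Legendre polynomials on $[0,1]$, and define
\begin{equation}\label{eq:Adef}
Ay=\sum_{\nu<\kappa}\ip{\ell_\nu(c)}y\,(J\ell_\nu)(c)+\ip dy\,\ell_{m-1}(c).
\end{equation}
The sum is the matrix used for energy-preserving methods in \cite{BIT}; Legendre expansions of SPRK coefficients also appear in \cite{TLL}. For $\deg\varphi\le\kappa-2$, exactness of the rule and \eqref{eq:d} give
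\begin{equation}\label{eq:Apoly}
A\varphi(c)=(J\varphi)(c),\qquad A^\dagger\varphi(c)=(J^\dagger\varphi)(c)+\Big(\int_0^1\ell_{m-1}\varphi\Big)d .
\end{equation}
In particular $A1=c$. By Theorem \ref{thm:rk}, $(A,b)$ comes from a scheme with $r=s$, $N=0$ and $1\in\cV$. By \eqref{eq:Apoly}, its first nonzero defect is $d_m^\dagger$, a multiple of $d$. Thus $\bd=(d,0)\in\cE_m$. By \eqref{eq:d}, $\Delta$ does not vanish on $\bd^2\cP_\sigma\subset\cE_k$, so $\ord\le k$.

\emph{Step 3: the lower bound.} We apply Lemma \ref{lem:edge} with
\[
\cF_j=\cP_j+\bd\,\cP_{j-m}+\bd^2\,\cP_{j-2m},
\]
where $\cP_j=0$ for $j<0$. By \eqref{eq:d}, $\cF_i\cF_j\subset\cF_{i+j}$, and $\Delta$ vanishes on $\cF_{k-1}$. Consequently,
\begin{equation}\label{eq:exact}
(y,\varphi)\in\cF_i\quad\Longrightarrow\quad\ip y{\omega(c)}=\int_0^1\varphi\,\omega\ \ \text{ if }i+\deg\omega<k,\qquad\ip yd=0\ \ \text{ if }i+m<k .
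\end{equation}

Let $j\le M-2$. By \eqref{eq:Apoly}, $A$ and $A^\dagger$ map $\cP_j$ into $\cF_{j+1}$. Since $j+\kappa<k$, formulas \eqref{eq:Adef} and \eqref{eq:exact} show that they annihilate the other two summands of $\cF_j$. Therefore $\cE_j\subset\cF_j$ for $j<M$.

It remains to check \eqref{eq:edge}. By \eqref{eq:adj}, it suffices to show that $\Delta(f\cdot Ag)=0$ for all $f=(y,\varphi)\in\cF_i$ and $g=(z,\chi)\in\cF_j$ with $i+j\le k-2$. We have
\begin{equation}\label{eq:sum}
\ip y{Az}=\sum_{\nu<\kappa}\ip y{(J\ell_\nu)(c)}\ip{\ell_\nu(c)}z+\ip y{\ell_{m-1}(c)}\ip dz .
\end{equation}
The last term vanishes. Indeed, either $j+m<k$ and $\ip dz=0$, or $i\le m-2$ and $y=\varphi(c)$ is orthogonal to $\ell_{m-1}(c)$.

We claim that the $\nu$th term of the sum equals $\big(\int_0^1\ell_\nu J^\dagger\varphi\big)\big(\int_0^1\ell_\nu\chi\big)$. By \eqref{eq:exact}, the first factors agree if $i+\nu+1<k$, and the second factors agree if $j+\nu<k$. At least one of these inequalities holds, because $i+j+2\nu+1\le2k-1$. If the second fails, then $\nu\ge i+2>\deg J^\dagger\varphi$, and the common first factor is zero. If the first fails, then $\nu\ge j+1>\deg\chi$, and the common second factor is zero. This proves the claim.

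One of the polynomials $J^\dagger\varphi$ and $\chi$ has degree at most $(k-1)/2<\kappa$. By Parseval's identity, \eqref{eq:sum} therefore equals $\int_0^1\chi\,J^\dagger\varphi=\int_0^1\varphi\,J\chi$. This is \eqref{eq:edge}, so $\ord\ge k$.
\end{proof}

\section{Momentum Preservation and Order on Manifolds}\label{sec:manifold}
Leok and Zhang \cite[Section 5]{LZ} obtained momentum-preserving integrators by interpolating in a chart centred at the initial point. On Lie groups, order results for related constructions appear in \cite{BM,HL2}. We show that moving the chart costs no accuracy, on any manifold.

Let $\cQ$ be a manifold and $R$ a retraction. Thus $R_a$ maps a neighbourhood of $0\in T_a\cQ$ into $\cQ$, depends smoothly on $a$, and satisfies $R_a(0)=a$ and $DR_a(0)=I$. Let
\[
H_a(\xi,\pi)=H\big(R_a(\xi),DR_a(\xi)^{-T}\pi\big)
\]
be the Hamiltonian in this chart. For $v\in V\otimes T_a\cQ$ and $P\in W\otimes T_a^*\cQ$, put
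\[
\mathfrak A(a,v,P)=h\ip Pv-h\ip1{H_a(hAv,P)},\qquad q_0=a,\qquad q_1=R_a(\xi_1),\qquad\xi_1=h\ip1v .
\]
The integrator is defined by requiring that, for all variations of $(a,v,P)$,
\begin{equation}\label{eq:man}
\delta\mathfrak A=p_1\cdot\delta q_1-p_0\cdot\delta q_0 .
\end{equation}

\begin{theorem}\label{thm:man}
For an admissible scheme, an allowed Hamiltonian and small $h$, equation \eqref{eq:man} locally defines a symplectic one-step map on $T^*\cQ$, with local error $O(h^{\ord+1})$. If a Lie group acts on $\cQ$, $R$ is equivariant, and $H$ is invariant under the cotangent lifted action, then this map preserves the momentum map.
\end{theorem}
\begin{proof}
Work in local coordinates, and put $\pi_1=DR_a(\xi_1)^Tp_1$. The variations of $v$ and $P$ give \eqref{eq:stage} for $H_a$, with the boundary data $(0,\pi_1)$. Let $(\Xi,P)$ be the stages. The variation of $a$ gives
\begin{equation}\label{eq:p0}
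p_0=\big(\partial_aR_a(\xi_1)\big)^Tp_1+h\ip1{\partial_aH_a(\Xi,P)}.
\end{equation}
So $q_0,p_0,q_1,p_1$ are smooth functions of $(a,\pi_1,h)$. At $h=0$ we have $(q_0,p_0)=(a,\pi_1)$, and the one-step map is defined by the implicit function theorem.

Now let $(\xi(t),\pi(t))$ be the exact solution for $H_a$ with the same boundary data, and let $(q(t),p(t))$ be its image in $T^*\cQ$. Then
\[
\int_0^h(\pi\cdot\dot\xi-H_a)\,dt=\int_0^h(p\cdot\dot q-H)\,dt .
\]
Vary $a$ while keeping $(\xi,\pi)$ fixed. The variation of the right side is $p(h)\cdot\delta q(h)-p(0)\cdot\delta q(0)$. Hence the exact solution satisfies \eqref{eq:p0}, with the quadrature replaced by an integral. Apply Lemma \ref{lem:expand} with $\Theta=\partial_\pi H_a$ and $\Theta=\partial_aH_a$. It shows that $q_0,p_0,q_1,p_1$ agree with their exact counterparts up to $O(h^{\ord+1})$, as functions of $(a,\pi_1)$. The error estimate follows.

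Restricting \eqref{eq:man} to the family of solutions and taking the exterior derivative gives $dp_1\wedge dq_1=dp_0\wedge dq_0$. Under the symmetry hypotheses, $\mathfrak A$ is invariant and $q_0,q_1$ are equivariant under the induced action on $(a,v,P)$. Inserting the infinitesimal generator of a Lie algebra element $\zeta$ into \eqref{eq:man} gives $p_1\cdot\zeta_{\cQ}(q_1)=p_0\cdot\zeta_{\cQ}(q_0)$.
\end{proof}

On a Lie group one can take $R_g(g\xi)=g\exp\xi$. For a group of isometries one can take the Riemannian exponential. With polynomial curves of degree $s$, a quadrature of order at least $2s$, and $W=V$, we obtain momentum-preserving symplectic methods of order at least $2s$ in both settings, including for degenerate Hamiltonians.

\section{Conclusions and Future Directions}
We have determined the order of every admissible Galerkin variational integrator. For positive weights it is $\min\{u,2m-\varepsilon\}$, and admissibility is necessary for a uniquely solvable, consistent method. For weights of both signs, the same formula holds outside an explicit exceptional set. On that set we have no closed formula, but the order is given by the recursion \eqref{eq:rec}, and the bound $2m+S$ is sharp. For polynomial curves of degree $s$ and positive weights, the full order $u\le 2s$ of the quadrature is retained only when $u\ge2s-2$.

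Two questions are not addressed here.
\begin{itemize}
\item {\it Restricted classes of Hamiltonians.} Corollary \ref{cor:poly} shows that nonexceptional polynomial schemes gain nothing on mechanical systems. For other spaces, the order on the class $|p|^2/2+U(q)$ involves fewer words and may be higher.
\item {\it Fixed time step.} All our estimates concern a fixed scheme as $h\to0$. Bounds that are uniform in the scheme, expressed through the sizes of the defects, would show which sequences of spaces and quadratures converge geometrically for fixed $h$.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Al} P.~Albrecht, \emph{The Runge--Kutta theory in a nutshell}, SIAM J. Numer. Anal., 33 (1996), pp.~1712--1735.
\bibitem{BM} G.~Bogfjellmo and H.~Marthinsen, \emph{High-order symplectic partitioned Lie group methods}, Found. Comput. Math., 16 (2016), pp.~493--530.
\bibitem{BIT} L.~Brugnano, F.~Iavernaro, and D.~Trigiante, \emph{Hamiltonian boundary value methods (energy preserving discrete line integral methods)}, J. Numer. Anal. Ind. Appl. Math., 5 (2010), pp.~17--37.
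\bibitem{GLS} A.~Gezici, M.~Leok, and C.~Sard\'on, \emph{Structure-preserving integrators for locally conformally symplectic systems: variational methods and globalization}, arXiv:2611.17256 (2026).
\bibitem{Ha} E.~Hairer, \emph{Highest possible order of algebraically stable diagonally implicit Runge--Kutta methods}, BIT, 20 (1980), pp.~254--256.
\bibitem{HLW} E.~Hairer, C.~Lubich, and G.~Wanner, \emph{Geometric Numerical Integration}, 2nd ed., Springer, 2006.
\bibitem{HL1} J.~Hall and M.~Leok, \emph{Spectral variational integrators}, Numer. Math., 130 (2015), pp.~681--740.
\bibitem{HL2} J.~Hall and M.~Leok, \emph{Lie group spectral variational integrators}, Found. Comput. Math., 17 (2017), pp.~199--257.
\bibitem{JV} Z.~Jackiewicz and R.~Vermiglio, \emph{Order conditions for partitioned Runge--Kutta methods}, Appl. Math., 45 (2000), pp.~301--316.
\bibitem{LZ} M.~Leok and J.~Zhang, \emph{Discrete Hamiltonian variational integrators}, IMA J. Numer. Anal., 31 (2011), pp.~1497--1532. Numbering refers to arXiv:1001.1408.
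\bibitem{MW} J.~E. Marsden and M.~West, \emph{Discrete mechanics and variational integrators}, Acta Numer., 10 (2001), pp.~357--514.
\bibitem{Mu} A.~Murua, \emph{On order conditions for partitioned symplectic methods}, SIAM J. Numer. Anal., 34 (1997), pp.~2204--2211.
\bibitem{Ob} S.~Ober-Bl\"obaum, \emph{Galerkin variational integrators and modified symplectic Runge--Kutta methods}, IMA J. Numer. Anal., 37 (2017), pp.~375--406.
\bibitem{OS} S.~Ober-Bl\"obaum and N.~Saake, \emph{Construction and analysis of higher order Galerkin variational integrators}, Adv. Comput. Math., 41 (2015), pp.~955--986.
\bibitem{OV} S.~Ober-Bl\"obaum and M.~Vermeeren, \emph{Superconvergence of Galerkin variational integrators}, arXiv:2104.12221 (2021).
\bibitem{SL} J.~M. Schmitt and M.~Leok, \emph{Properties of Hamiltonian variational integrators}, IMA J. Numer. Anal., 38 (2018), pp.~377--398.
\bibitem{Su1} G.~Sun, \emph{Symplectic partitioned Runge--Kutta methods}, J. Comput. Math., 11 (1993), pp.~365--372.
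\bibitem{Su2} G.~Sun, \emph{A simple way constructing symplectic Runge--Kutta methods}, J. Comput. Math., 18 (2000), pp.~61--68.
\bibitem{Sur} Yu.~B. Suris, \emph{Hamiltonian methods of Runge--Kutta type and their variational interpretation}, Mat. Model., 2 (1990), pp.~78--87.
\bibitem{TLL} W.~Tang, G.~Lang, and X.~Luo, \emph{Construction of symplectic (partitioned) Runge--Kutta methods with continuous stage}, arXiv:1504.04791 (2015).
\end{thebibliography}
\end{document}
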